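\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Critical Velocity and Asymptotic Stability of Superfluid Flows Past an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove the superfluidity criterion for the Gross--Pitaevskii equation in dimension 1, for every repulsive obstacle given by a finite measure. Below a critical velocity $v_c$ there are an asymptotically stable flow and an unstable one, and between $v_c$ and the speed of sound there is no steady flow. We also show that the stable flow follows a slowly accelerated obstacle up to $v_c$, and that just above $v_c$ the critical flow has a lifetime of order $(v-v_c)^{-1/2}$.

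\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{NLS}
i\psi_t=-\psi_{xx}+iv\psi_x+\kappa V\psi+f(|\psi|^2)\psi,\qquad |\psi|\to1\ \text{ as } x\to\pm\infty .
\end{equation}
It describes a superfluid as seen from an obstacle which moves through it with speed $v$. The obstacle $V$ is a finite measure on $\R$, $\kappa$ is a coupling constant, and the conditions on $f$ are given in Section \ref{s2}. The main example is the Gross--Pitaevskii equation, $f(n)=n-1$, which models an elongated Bose--Einstein condensate swept by a laser beam \cite{EA}. In our normalization the speed of sound is $\sqrt2$.

A time-independent solution of finite energy, or \emph{steady flow}, passes the obstacle without drag. Landau's argument places the onset of drag at the speed of sound, but a repulsive obstacle lowers this threshold. The expected picture goes back to Hakim \cite{Ha} and is formulated by Arcoya, L\'opez-Mart\'inez and Mart\'inez-Teruel \cite{ALM} as follows.

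\medskip\noindent
\textbf{Superfluidity criterion.} \emph{Let $f(n)=n-1$, $\kappa=1$, $V\ge0$ and $V\neq0$. There is $v_c\in(0,\sqrt2)$ such that for $0<v<v_c$ there are at least two steady flows, one stable and one unstable, while for $v_c<v<\sqrt2$ there is none.}
\medskip

Our main result, Theorem \ref{criterion}, proves this statement. No assumption is made on the size, shape, support or rate of decay of $V$, and the proof covers a class of nonlinearities which includes all defocusing powers.

We obtain more about the dynamics than the criterion asserts. The stable flow is asymptotically stable: a small perturbation of finite energy leaves every bounded region. This is true for every strict, nondegenerate local minimum of the energy, whatever the sign of $V$, and it remains true when $v$ and $\kappa$ vary slowly in time (Theorem \ref{stability}). Moreover, $v_c$ is the speed at which a slowly accelerated flow breaks down, and the time scale of the breakdown at a constant speed $v>v_c$ is $(v-v_c)^{-1/2}$ (Theorem \ref{breakdown}). We do not describe the motion after the breakdown, where periodic emission of solitons is observed numerically.

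The exponent $-1/2$ is that of a saddle-node bifurcation in a dissipative system. A Hamiltonian system with one degree of freedom would give $-1/4$. Equation \eqref{NLS} is Hamiltonian, and the damping comes from the sound which the obstacle radiates. The dissipative scaling was found by numerical and formal arguments, see Pham and Brachet \cite{PB}.

Hakim \cite{Ha} computed the two flows and $v_c$ for a Dirac mass and tested their stability numerically. For general $V$, Mari\c s \cite{Ma} constructed a local minimum when the mass of $V$ is below an explicit bound, and a second solution under a stronger bound and for compact support. In \cite{ALM} the second solution is obtained without the support condition, under a hypothesis on the action, and solutions are excluded near the speed of sound. That paper lists as open the stability of the first solution, the instability of the second, and the determination of $v_c$ beyond the Dirac mass. It also surveys the work of Antonelli and Caliaro on weak obstacles. Orbital stability for a Dirac mass at rest was studied by Ianni, Le Coz and Royer \cite{ILR}.

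For $V=0$, asymptotic stability of dark solitons in the energy space is due to B\'ethuel, Gravejat and Smets \cite{BGS}, and a direct proof with integrated decay is given by Holmer and Malik \cite{HM}. Adiabatic theorems for the Gross--Pitaevskii equation were proved by Gang and Grech \cite{GG} for small ground states and by Bachmann and Schraven \cite{BS} in a trap. The flows considered here are not small, and the continuous spectrum of their linearization has no gap.

The central step in our stability proof is that this spectrum contains no embedded eigenvalue. We use the Jost solutions and the conserved Wronskian of the linearized system, as in Buslaev and Perelman \cite{BP} and Gang and Sigal \cite{GS}, where absence of such eigenvalues is a hypothesis. For real ground states it was proved by Collot, Germain and Pacherie \cite{CGP} and by Kim \cite{Kim}, who propagate the signs of an eigenfunction inward from infinity. In the presence of a current the system is complex and these signs have no meaning. We propagate instead the orientation of the plane spanned by the real and imaginary parts of the eigenfunction.

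This spectral fact is combined with a virial estimate on a large scale, following the scheme of \cite{KMM,CM}. The virial is a localized momentum, as in \cite{BGS,HM}, with an exponential weight of the kind used by Doi \cite{Doi}. The steady flows are constructed by the methods of Crandall and Rabinowitz \cite{CR} for convex nonlinearities and of Lions \cite{Li}. The instability proof adapts the argument of \cite{GSS,BSS}.

Section \ref{s2} contains the assumptions and the results. In Section \ref{s3} we exclude eigenvalues. In Section \ref{s4} we split the solution into a steady flow and a fluctuation and deduce Theorem \ref{stability} from a local decay estimate, which is proved in Section \ref{s5}. Section \ref{s6} treats the neighborhood of $v_c$, and Section \ref{s7} the unstable flow. The appendices deal with the stable branch and the Cauchy problem.

We write $I_A=(-A,A)$ and $\langle x\rangle=(1+x^2)^{1/2}$. A dot denotes a time derivative. The positive constants $c$ and $C$ may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

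\section{Properties of \eqref{NLS}, Assumptions and Results}\label{s2}
\subsection{Hamiltonian Structure}
The following two conditions are in force throughout.
\begin{enumerate}
\item[(fA)] $f\in C^\infty([0,\infty))$ is real, $f(1)=0$ and $f'(1)=1$.
\item[(VA)] $V$ is a finite real Borel measure on $\R$.
\end{enumerate}
Let $\mathcal X$ be the set of functions $\psi$ without zeros such that $\psi_x$ and $|\psi|^2-1$ are in $L^2$. Up to a constant phase, $\psi\in\mathcal X$ is determined by $n=|\psi|^2$ and $U=(\arg\psi)_x$. We set
\[
\dist(\psi_1,\psi_2)=\|n_1-n_2\|_{H^1}+\|U_1-U_2\|_{L^2}.
\]
With $p=(\kappa,v)$ and $F(n)=\int_1^nf$, the energy is
\[
H_p(\psi)=\int\big[|\psi_x|^2-v(n-1)U+F(n)\big]dx+\kappa\int n\,dV .
\]
It is a smooth function of $(n,U)$, and \eqref{NLS} gives, in the sense of distributions,
\begin{equation}\label{ham}
n_t=-\partial_x\frac{\delta H}{\delta U},\qquad U_t=-\partial_x\frac{\delta H}{\delta n}.
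\end{equation}
We allow $p$ to be a continuous, piecewise $C^1$ function of time. The next statement is proved in Appendix \ref{appB}.

\begin{proposition}\label{cauchy}
For $\psi_0\in\mathcal X$, Equation \eqref{NLS} has a unique maximal solution in $\psi_0+C([0,T_*);H^1)$ with $\psi(0)=\psi_0$. If $T_*<\infty$, it is unbounded in $L^\infty$. As long as $\psi$ has no zeros,
\begin{equation}\label{energylaw}
\frac{d}{dt}H_p(\psi)=\dot\kappa\int n\,dV-\dot v\int(n-1)U\,dx .
\end{equation}
\end{proposition}

\subsection{Existence of Steady Flows}
Put $N_v(a)=af(a^2)+\frac{v^2}{4}(a^{-3}-a)$, so that $N_v(1)=0$ and $N_v'(1)=2-v^2$.

\begin{definition}
Let $|v|<\sqrt2$. A \emph{steady flow} is a function $\Psi=ae^{i\vartheta}$, where $a\in1+H^1$ is a positive solution of
\begin{equation}\label{steady}
-a''+\kappa Va+N_v(a)=0,
\end{equation}
and where, with $\rho:=a^2$, the phase is given by $\vartheta(0)=0$ and $u:=\vartheta'=\frac v2(1-\rho^{-1})$. The flow is \emph{coercive} if the operator
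\[
L=-\partial_x^2+\kappa V+N_v'(a)
\]
satisfies $\langle Lb,b\rangle\ge c\|b\|_{H^1}^2$.
\end{definition}

Steady flows are the critical points of $H_p$. For $0<|v|<\sqrt2$ they give, up to phase, all stationary solutions of finite energy. Indeed, such a solution satisfies $\im\bar\psi\psi'=\frac v2(|\psi|^2-1)$ and so has no zeros. Equation \eqref{steady} implies
\begin{equation}\label{M}
M:=aLa=-\partial_x\rho\,\partial_x+2\rho^2f'(\rho)-v^2/\rho .
\end{equation}

The results on the critical velocity require two more conditions.
\begin{enumerate}
\item[(fB)] $f'>0$ on $(0,\infty)$, and $a\mapsto af(a^2)$ is convex on $(0,\infty)$.
\item[(VB)] $V\ge0$, $V\neq0$ and $\kappa=1$.
\end{enumerate}
The functions $f(n)=(n^k-1)/k$, $k=1,2,\dots$, satisfy (fA) and (fB). Under (fB) we have $N_v''(a)\ge3v^2a^{-5}$. In Appendix \ref{appA} we prove

\begin{proposition}\label{branch}
Assume (fB) and (VB). There are $v_c\in(0,\sqrt2)$ and steady flows $\Psi_v$, $0\le v\le v_c$, whose amplitudes $a_v\le1$, $a_v\not\equiv1$, depend continuously on $v$ in $1+H^1$, with the following properties.
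\begin{enumerate}
\item[(A)] For $v<v_c$, $\Psi_v$ is coercive, and it is the only coercive flow of speed $v$.
\item[(B)] For $v=v_c$, $L\ge0$ and $\ker L$ is spanned by a positive function $\xi$.
\item[(C)] $\Psi_{v_c}$ is the only steady flow with speed in $[v_c,\sqrt2)$.
\end{enumerate}
\end{proposition}

Since $V$ has no prescribed decay, we measure localization with the function
\[
h(x)=e^{-\alpha|x|}+\int e^{-\alpha|x-y|}\,d|V|(y).
\]
It is integrable, tends to zero at infinity, and satisfies $|h'|\le\alpha h$ and $|V|([x-1,x+1])\le Ch(x)$. The number $\alpha>0$ is taken small in terms of the least value of $2-v^2$ under consideration.

\begin{lemma}\label{tails}
Let $b\in H^1$. Suppose that $\|b\|_\infty,\|q\|_\infty\le C_1$ and that $q\ge4\alpha^2$ for $|x|\ge C_1$.
\begin{enumerate}
\item[(A)] If $|{-b''}+qb|\le C_1(|V|+h)$ as measures, then $|b|+|b'|\le Ch$.
\item[(B)] If $V\ge0$ and $|{-b''}+(q+V)b|\le C_1e^{-\alpha|x|}$, then $|b|\le Ce^{-\alpha|x|}$.
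\end{enumerate}
\end{lemma}
\begin{proof}
By Kato's inequality, $(-\partial_x^2+4\alpha^2)|b|$ is at most $C(|V|+h)$ in case (A) and at most $Ce^{-\alpha|x|}$ in case (B). Convolution with $e^{-2\alpha|x|}/4\alpha$ bounds $|b|$. Finally, $|b'(x)|\le\sup_{[x-1,x+1]}|b|+|b''|([x-1,x+1])$.
\end{proof}

Let $\cK$ be a compact set of steady flows, that is, of pairs $(p,a)$ in $\R^2\times(1+H^1)$. Part (A), with $b=a-1$ and $q=N_v(a)/(a-1)$, gives on $\cK$
\begin{equation}\label{decay1}
|\rho-1|+|\rho_x|+|u|\le Ch .
\end{equation}
If the flows are coercive, then $a$ is locally a smooth function of $p$, by the implicit function theorem. Differentiating \eqref{steady} and applying (A) with $q=N_v'(a)$, we get
\begin{equation}\label{decay2}
|\partial_p\rho|+|\partial_p\rho_x|+|\partial_pu|\le Ch .
\end{equation}

\subsection{Linearized Operator}
The \emph{fluctuation} of $\psi\in\mathcal X$ about a steady flow $\Psi$ is
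\[
R=(r,w),\qquad r=n/\rho-1,\quad w=U-u .
\]
We put $e=|r|^2+|r_x|^2+|w|^2$ and use the norms
\[
\|R\|^2=\int e,\qquad\|R\|_A^2=\int_{I_A}e,\qquad\|R\|_h^2=\int he .
\]
Note that $\|R\|\asymp\dist(\psi,\Psi)$. The linearization of \eqref{NLS} is $R_t=\cL R$, where
\begin{equation}\label{lin}
\cL R=-\big(\rho^{-1}(2\rho w-vr)_x,\ (BR)_x\big)
\end{equation}
and
\begin{equation}\label{B}
BR=\rho f'(\rho)r-\frac{vw}{\rho}-\frac{(\rho r_x)_x}{2\rho}
=\frac{Mr}{2\rho}-\frac{v(2\rho w-vr)}{2\rho^2}.
\end{equation}
As $\rho$ is Lipschitz, $\cL$ maps $H^1\times L^2$ boundedly into $H^{-2}\times H^{-2}$, on $\R$ and on every interval.

\subsection{Main Theorems}
\begin{theorem}[Superfluidity criterion]\label{criterion}
Assume (fB) and (VB), and let $v$ be constant.
\begin{enumerate}
\item[(A)] For $0\le v<v_c$ the flow $\Psi_v$ is orbitally and asymptotically stable, in the sense of Theorem \ref{stability}.
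\item[(B)] For $0<v<v_c$ there is a second steady flow $\tilde\Psi$, and it is orbitally unstable: for some $\delta>0$ there are data arbitrarily close to $\tilde\Psi$ whose solutions reach distance $\delta$ from $\tilde\Psi$.
\item[(C)] There is exactly one steady flow for $v=v_c$, and none for $v_c<v<\sqrt2$.
\end{enumerate}
\end{theorem}

The next theorem uses only (fA) and (VA).

\begin{theorem}[Asymptotic and adiabatic stability]\label{stability}
Let $\cK$ be a compact set of coercive flows and let $\Lambda>0$. There are $\delta,C>0$ with the following property. Let $\Psi(t)$, $t\ge0$, be a continuous path in $\cK$ with parameters $p(t)$, and suppose that
\[
\int_0^\infty|\dot v|\,dt\le\Lambda,\qquad
\epsilon_0:=\dist(\psi(0),\Psi(0))+\|\dot p\|_{L^2(0,\infty)}\le\delta .
\]
Then the solution of \eqref{NLS} is global and has no zeros. Its fluctuation about $\Psi(t)$ satisfies
\begin{equation}\label{mainest}
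\sup_{t\ge0}\|R(t)\|\le C\epsilon_0,\qquad
\int_0^\infty\|R(t)\|_A^2\,dt\le CA\epsilon_0^2\quad(A\ge1).
\end{equation}
As $t\to\infty$, $R(t)\rightharpoonup0$ in $H^1\times L^2$, and $e^{-i\theta_0(t)}\psi(t)-\Psi(t)\to0$ locally uniformly in $x$ for some real function $\theta_0$.
\end{theorem}

\begin{remark}
If $V$ is a function in $L^1\cap L^2$, the drag is, up to sign, $\kappa\int Vn_x\,dx$. It vanishes on steady flows, as one sees on multiplying \eqref{steady} by $a'$. By the theorem it tends to zero.
\end{remark}

\begin{remark}
Suppose that $\psi(0)=\Psi(0)$ and that a fixed $C^1$ path of coercive flows is traversed in time $1/\epsilon$. Then $\sup\|R\|\le C\epsilon^{1/2}$. The exponent is optimal if $\int(\rho-1)$ differs at the two ends of the path. To see this, test $n_t+(2nw-vr)_x=0$ against a cutoff function $\zeta(\epsilon x)$. This bounds the difference by $C\epsilon^{-1/2}\sup\|R\|+o(1)$.
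\end{remark}

\begin{theorem}[Breakdown]\label{breakdown}
Assume (fB) and (VB), and fix a sufficiently small $\delta>0$.
\begin{enumerate}
\item[(A)] Let $v=v_c+\mu$ with a small constant $\mu>0$, and let $T$ be the first time at which $\dist(\psi(t),\Psi_{v_c})\ge\delta$. Then $T\le C\mu^{-2}$ for all data in $\mathcal X$. If $\dist(\psi(0),\Psi_{v_c})\le\mu^{3/4}$, then $T\asymp\mu^{-1/2}$.
\item[(B)] Let $v(t)=\epsilon t$ and $\psi(0)=\Psi_0$. Let $v_\epsilon$ be the speed at the first time at which $\dist(\psi(t),\Psi_{\min(v(t),v_c)})=\delta$. Then $v_\epsilon\to v_c$ as $\epsilon\to0^+$.
\end{enumerate}
\end{theorem}

\section{Properties of Operator $\cL$}\label{s3}
In this section $V$ may have any sign.

\begin{theorem}\label{noeigen}
Let $\Psi$ be a steady flow with $L\ge0$. Let $\lambda\in\R$ and let $R\in H^1\times L^2$ be a complex solution of $\cL R=i\lambda R$. If $\lambda\ne0$, then $R=0$. If $\lambda=0$, then $2\rho w=vr$ and $L(ar)=0$.
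\end{theorem}
\begin{proof}
If $\lambda=0$, then $2\rho w-vr\in L^2$ and $BR\in H^{-1}$ are constant, hence zero, and \eqref{B} gives the claim. In the other case we may assume $\lambda>0$, by complex conjugation. Suppose $R\neq0$. Put $y=r/2$ and $\theta=-BR/(i\lambda)$. Then $\theta'=w$ and
\begin{equation}\label{ODE}
i\lambda\rho y=-(\rho\theta'-vy)',\qquad
i\lambda\rho\theta=(\rho y')'-2\rho^2f'(\rho)y+v\theta' .
\end{equation}

\emph{Step 1: Jost solutions.} The vector $(y,\theta,\rho y',\rho\theta'-vy)$ solves a first order system whose matrix is a smooth function of $\rho$. By \eqref{decay1} this matrix is a constant plus an integrable term. For $\rho=1$, solutions proportional to $e^{ikx}$ satisfy
\[
(\lambda-vk)^2=k^2(k^2+2),\qquad\theta=i\tau y,\qquad
\tau=\frac{\lambda-vk}{k^2},\qquad\tau^2=1+\frac2{k^2}.
\]
Since $|v|<\sqrt2$, each of the functions $vk\pm k\sqrt{k^2+2}$ is a diffeomorphism of $\R$. So the quartic has exactly two real roots, both simple, and a conjugate pair of non-real roots.

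At the non-real roots $\re\tau<0$. Indeed, if $\re\tau=0$, then $k^2=2/(\tau^2-1)<0$. Then $k$ and $\tau k^2$ are imaginary, and so is $\lambda=vk+\tau k^2$, which is false. By continuity in $v$, the sign of $\re\tau$ is the same as for $v=0$. There $k^2=-1-\sqrt{1+\lambda^2}$ and $\tau<0$.

A system with a constant matrix with distinct eigenvalues and an integrable perturbation has, at each end of the line, a basis of solutions asymptotic to the unperturbed exponential solutions (Levinson's theorem, \cite[Ch.~3, \S8]{CL}). As $y\in L^2$, our solution is at each end a nonzero multiple of the decaying one. Hence it decays exponentially, and
\begin{equation}\label{Dpos}
D:=-\im(\bar y\theta)=|y|^2(-\re\tau+o(1))>0\quad\text{for large }x .
\end{equation}

\emph{Step 2: the Wronskian.} Since $M\ge0$, Sturm's theory provides a positive solution $\omega$ of $M\omega=0$ on $\R$. The function $m=\rho\omega'/\omega$ solves
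\[
m'=2\rho^2f'(\rho)-v^2/\rho-m^2/\rho .
\]
It is bounded, because a large solution of this Riccati equation blows up in one direction. In terms of the column vectors $q=(y,\theta)$ and $P=(\rho y'-my,\ \rho\theta'-vy)$, System \eqref{ODE} becomes
\[
q'=Eq+\rho^{-1}P,\qquad P'=-E^TP+i\lambda\rho Jq,
\]
where
\[
E=\frac1\rho\begin{pmatrix}m&0\\v&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Consider the real $2\times2$ matrices $X=[\re q,\im q]$ and $Y=[\re P,\im P]$. Then $\det X=-D$. Multiplication of $q$ by $i$ replaces $X$ by $XJ$, so
\[
X'=EX+\rho^{-1}Y,\qquad Y'=-E^TY+\lambda\rho JXJ .
\]
Let $S=X^TY$. Since $X^TJX=(\det X)J$ and $J^2=-\mathrm{Id}$, we obtain
\begin{equation}\label{Sprime}
S'=\rho^{-1}Y^TY+\lambda\rho D\,\mathrm{Id},\qquad S(\pm\infty)=0 .
\end{equation}
In particular the Wronskian $S-S^T$ is constant, hence zero.

\emph{Step 3: the sign of $D$.} Let $(x_0,\infty)$ be the largest half-line on which $D>0$. It exists by \eqref{Dpos}. On it $S$ is negative definite, by \eqref{Sprime}. We have $\tr E=\omega'/\omega$ and $X^{-1}Y=(X^TX)^{-1}S$. Liouville's formula therefore gives
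\[
\Big(\log\frac D\omega\Big)'=\frac1\rho\tr\big[(X^TX)^{-1}S\big]<0\quad\text{on }(x_0,\infty).
\]
Thus $D/\omega$ grows as $x$ decreases and cannot vanish at a finite $x_0$. So $D>0$ on $\R$. Then $S'$ is positive definite everywhere, which contradicts $S(\pm\infty)=0$.
\end{proof}

\section{Re-parametrization of $\psi(t)$}\label{s4}
\subsection{Decomposition of $\psi(t)$}
We derive the equations for the fluctuation in a form which also serves in Section \ref{s6}. Fix $G\in C_c^\infty(\R)$ with $G\ge0$, $G\not\equiv0$. A \emph{frame} is a path $\Psi(t)$ of steady flows of speed $v(t)$ for the modified potential $\kappa(t)V-\gamma(t)G$, such that $(p,\gamma,a)$ is continuous, piecewise $C^1$, and stays in a fixed compact set of such flows. Estimate \eqref{decay1} holds for frames, with the same proof. For Theorem \ref{stability} we take $\gamma=0$.

Write $\psi=\Psi\chi$ and $\chi=se^{i\theta}$, so that $s^2=1+r$ and $\theta_x=w$. We always assume $\|R\|$ so small that $|r|\le1/2$. Substitution into \eqref{NLS} gives
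\begin{equation}\label{chi}
i\chi_t+\chi_{xx}=\Gamma\chi,
\end{equation}
where, with $\Delta=f(\rho s^2)-f(\rho)$,
\begin{equation}\label{Gamma}
\re\Gamma=-\frac{\rho_xs_x}{\rho s}-\frac{vw}\rho+\Delta+\gamma G+\dot\vartheta,\qquad
\im\Gamma=\frac{vs_x}{\rho s}-\frac{\rho_xw}\rho-\frac{\dot\rho}{2\rho}.
\end{equation}
The measure $V$ has dropped out, and $\Gamma\in L^2_{loc}$. The polar form of \eqref{chi} is
\begin{equation}\label{polar}
r_t+2(s^2w)_x=2s^2\im\Gamma,\qquad\theta_t+w^2-s_{xx}/s=-\re\Gamma .
\end{equation}
Separating the linear part, we find
\begin{equation}\label{Req}
R_t=\cL R+\mathcal N(R)-\big(s^2\dot\rho/\rho,\ \dot u+\gamma G'\big).
\end{equation}
The components of $\mathcal N(R)$ are $-2\rho^{-1}(\rho rw)_x$ and
\[
-\partial_x\Big[w^2+\Delta-\rho f'(\rho)r-\frac{s_x^2}{s^2}+\frac1\rho\Big(\frac{\rho rr_x}{2s^2}\Big)_x\Big].
\]
Since $H^1\subset L^\infty$ and $L^1\subset H^{-1}$,
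\begin{equation}\label{Nest}
\|\mathcal N(R)\|_{H^{-2}(I_A)}\le C_A\|R\|\,\|R\|_A .
\end{equation}

\subsection{Estimates of the Fluctuation}
Let $\Phi(\rho,r)=\int_0^r[f(\rho+\rho y)-f(\rho)]\,dy$. Expanding the energy and using the equation for $\Psi$, we get
\begin{equation}\label{split}
H_p(\psi)=H_p(\Psi)+\gamma\int G\rho r+\cE,\qquad
\cE:=\int\big[\rho s_x^2+\rho s^2w^2-vrw+\rho\Phi\big].
\end{equation}
By \eqref{M},
\begin{equation}\label{quad}
\cE=\frac14\langle Mr,r\rangle+\int\rho\Big(w-\frac{vr}{2\rho}\Big)^2+O(\|R\|^3).
\end{equation}

For the rest of this section we are in the setting of Theorem \ref{stability}. Then $\cE\asymp\|R\|^2$ for small $R$. Since $\Psi(t)$ is a critical point of $H_{p(t)}$, it too satisfies \eqref{energylaw}. Subtracting, we obtain
\[
\dot\cE=\dot\kappa\int\rho r\,dV-\dot v\int\big[\rho rw+\rho ru+(\rho-1)w\big].
\]
From $r(x)^2\le C\int_x^{x+1}e$ we have $\int r^2d|V|\le C\|R\|_h^2$. Together with \eqref{decay1} this gives
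\begin{equation}\label{Edot}
|\dot\cE|\le C|\dot p|\,\|R\|_h+C|\dot v|\,\|R\|^2 .
\end{equation}
The first term is controlled by the following estimate, proved in Section \ref{s5}.

\begin{proposition}[Local decay]\label{localdecay}
Let $\Theta=\sup_{[0,T]}\|R\|+\|\dot p\|_{L^2(0,T)}$. There are $\delta_2,C>0$, depending on $\cK$ but not on $T$, such that $\Theta\le\delta_2$ implies
\[
\int_0^T\big(\|R\|_A^2+\|R\|_h^2\big)dt\le CA\Theta^2\qquad\text{for all }A\ge1 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{stability}}
Let $Y(t)=\sup_{[0,t]}\|R\|^2$. As long as $Y(t)$ is below a small fixed constant, Estimate \eqref{Edot} and Proposition \ref{localdecay} with $A=1$ give
\[
Y(t)\le C\epsilon_0^2+C\epsilon_0\big(Y(t)^{1/2}+\epsilon_0\big)+C\int_0^t|\dot v|\,Y .
\]
By Young's and Gronwall's inequalities, $Y(t)\le Ce^{C\Lambda}\epsilon_0^2$. If $\delta$ is small, a continuity argument and Proposition \ref{cauchy} show that the solution is global, has no zeros, and satisfies \eqref{mainest}.

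Let $\zeta$ be a test function supported in $I_A$ and let $g(t)=\langle R(t),\zeta\rangle$. By \eqref{Req} and \eqref{Nest}, $|g|+|\dot g|\le C(\|R\|_A+|\dot p|)$. So $g\in H^1(0,\infty)$ and $g(t)\to0$. As $R(t)$ is bounded, $R(t)\rightharpoonup0$. Consequently $r$ and $\int_0^xw$ tend to zero locally uniformly. This is the last assertion, with $\theta_0(t)=\theta(t,0)$. \qed

\section{Local Decay Estimates}\label{s5}
\subsection{The Virial Estimate}
The next proposition holds for any frame and uses no positivity of $L$. It is essential that $A_0$ and $C_0$ do not depend on $A$.

\begin{proposition}\label{virial}
There are $\delta_1,A_0,C_0>0$ with the following property. Suppose that on $[0,T]$ we have $\|R\|\le\delta_1$ and
$|\dot\rho|+|\dot u|\le\beta(t)h+\beta_0(t)e^{-\alpha|x|}$.
Then for every $A\ge1$
\begin{equation}\label{virialest}
\begin{split}
\int_0^T\big(\|R\|_A^2+\|R\|_h^2\big)dt\le{}&C_0\int_0^T\big(\|r\|_{L^2(I_{A_0})}^2+\beta_0^2+\gamma^2\big)dt\\
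&+C_0A\Big(\|R(0)\|^2+\|R(T)\|^2+\int_0^T\beta^2dt\Big).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: an identity.} Let $\varphi\in W^{2,\infty}$ have compact support. If $\chi$ is smooth in $x$, then \eqref{polar} and integration by parts give
\[
\begin{split}
\frac d{dt}\int\varphi rw={}&\int\varphi'\big[(1+2r)w^2+(2+s^{-2})s_x^2\big]+\int\varphi''\frac{rr_x}{2s^2}\\
&+\int\big[2\varphi s^2w\im\Gamma+(\varphi r)_x\re\Gamma\big].
\end{split}
\]
This remains true for our solutions. Indeed, the mollification $\chi_\epsilon$ of $\chi$ in $x$ solves \eqref{chi} with $\Gamma_\epsilon=(\Gamma\chi)_\epsilon/\chi_\epsilon$. We have $\chi_\epsilon\to\chi$ in $C_tH^1_{loc}$ and $\Gamma_\epsilon\to\Gamma$ in $L^2_tL^2_{loc}$, so the identity, integrated in time, passes to the limit.

Now insert \eqref{Gamma}. The two terms containing $v\varphi$ cancel. Using $r_x\Delta=\partial_x[\Phi(\rho,r)]-\rho_x\Phi_\rho$ and $\dot\vartheta_x=\dot u$, we arrive at
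\begin{equation}\label{identity}
\begin{split}
\frac d{dt}\int\varphi rw={}&\int\varphi'Q+\int\Big(\varphi''-\frac{\varphi'\rho_x}\rho\Big)\frac{rr_x}{2s^2}
-\int\varphi\rho_x\Big[\frac{2(s^2w^2+s_x^2)}\rho+\Phi_\rho\Big]\\
&+\int\Big[\gamma G(\varphi r)_x-\varphi\Big(r\dot u+\frac{s^2w\dot\rho}\rho\Big)\Big],
\end{split}
\end{equation}
where
\[
Q=(1+2r)w^2-vrw/\rho+r\Delta-\Phi+(2+s^{-2})s_x^2 .
\]
By truncation, \eqref{identity} holds for all $\varphi\in W^{2,\infty}(\R)$. We have $\Phi_\rho=O(r^2)$ and, by \eqref{decay1},
\[
Q=w^2-vrw+\tfrac12r^2+\tfrac34r_x^2+O\big(h|r|\sqrt e+|r|e\big).
\]
Because $|v|<\sqrt2$, the explicit quadratic form is at least $8c_0e$, where $c_0>0$ depends only on $\max|v|$. We require $\alpha\le c_0$.

\emph{Step 2: the weight.} For a constant $K\ge1$ let $\varphi$ be the solution of
\[
\varphi'=Kh(1+|\varphi|)+\frac1{1+x^2/A^2},\qquad\varphi(0)=0 .
\]
Then $\varphi'\ge h$ on $\R$ and $\varphi'\ge\frac12$ on $I_A$. Since $h$ is integrable and $|h'|\le\alpha h$,
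\begin{equation}\label{weight}
|\varphi|\le C_K\min(\langle x\rangle,A),\quad
h|\varphi|\le\varphi'/K,\quad
|\varphi''|\le(\alpha+Kh+2\langle x\rangle^{-1})\varphi' .
\end{equation}
In particular $\varphi$ and $\varphi'$ are bounded on compact sets uniformly in $A$.

Fix $K$ so large that the third integral in \eqref{identity} is at most $c_0\int\varphi'e$ in absolute value. For small $\delta_1$, the first three terms are then bounded below by
\[
\int\varphi'\big[5c_0e-C(h+\langle x\rangle^{-1})|r|\sqrt e\,\big]
\ge3c_0\int\varphi'e-C\|r\|^2_{L^2(I_{A_0})},
\]
where $A_0$ is chosen so that $h+\langle x\rangle^{-1}$ is small outside $I_{A_0}$. By \eqref{weight} and $e^{-\alpha|x|}\le h$,
\[
\int\frac{\varphi^2h^2}{\varphi'}\le\int|\varphi|h\le CA,\qquad
\int\frac{\varphi^2e^{-2\alpha|x|}}{\varphi'}\le\int|\varphi|e^{-\alpha|x|}\le C .
\]
So the last integral in \eqref{identity} is at most $c_0\int\varphi'e+C(A\beta^2+\beta_0^2+\gamma^2)$ in absolute value. It remains to integrate in time and to use $|\int\varphi rw|\le CA\|R\|^2$.
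\end{proof}

\subsection{An Estimate for the Linearized Operator}
Theorem \ref{noeigen} allows us to remove the local term from \eqref{virialest}.

\begin{lemma}\label{observe}
Let $\cK$ be a compact set of coercive flows. For every $\eta>0$ there are $A\ge A_0$ and $C$ such that, for all flows in $\cK$, all $\lambda\in\R$ and all complex $R\in H^1(I_A)\times L^2(I_A)$,
\[
\|r\|^2_{L^2(I_{A_0})}\le\eta\|R\|_A^2+C\|(i\lambda-\cL)R\|^2_{H^{-2}(I_A)} .
\]
\end{lemma}
\begin{proof}
Otherwise the inequality fails with $A=C=j$ for every large integer $j$. This gives operators $\cL_j$, numbers $\lambda_j$ and functions $R_j$ with
\[
\|r_j\|_{L^2(I_{A_0})}=1,\qquad\|R_j\|_j^2\le1/\eta,\qquad\|(i\lambda_j-\cL_j)R_j\|_{H^{-2}(I_j)}\to0 .
\]
Along a subsequence the flows converge in $\cK$, and $R_j$ converges weakly on every bounded interval to some $R\in H^1(\R)\times L^2(\R)$. By Rellich's theorem $r\ne0$. Since $\rho_j\to\rho$ in $1+H^1$, we have $\cL_jR_j\to\cL R$ in distributions. Hence $i\lambda_jR_j\to\cL R$. As $R\ne0$, the $\lambda_j$ converge to a real $\lambda$, and $\cL R=i\lambda R$. This contradicts Theorem \ref{noeigen}, because $\ker L=0$.
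\end{proof}

\subsection{Proof of Proposition \ref{localdecay}}
By \eqref{decay2}, Proposition \ref{virial} applies with $\beta=C|\dot p|$ and $\beta_0=\gamma=0$. Let $A_1\ge1$ be the radius given by Lemma \ref{observe} for $\eta=1/(4C_0)$.

Choose $\zeta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\zeta(t-j)^2=1$, and put $\zeta_j(t)=\zeta(t/T_0-j)$, where $T_0\ge1$. Consider the indices $j$ for which $[(j-1)T_0,(j+1)T_0]\subset[0,T]$, and let $\cL_j$ be the linearized operator at time $jT_0$. On the support of $\zeta_j$, the speed $v$ and the function $\rho\in W^{1,\infty}$ vary by at most $CT_0^{1/2}\delta_2$, by \eqref{decay2}. So \eqref{Req} and \eqref{Nest} give there
\[
\|(\partial_t-\cL_j)(\zeta_jR)\|_{H^{-2}(I_{A_1})}\le C\big(T_0^{-1}+T_0^{1/2}\delta_2\big)\|R\|_{A_1}+C|\dot p| .
\]
Apply Lemma \ref{observe} to the Fourier transform of $\zeta_jR$ in time, use Plancherel's theorem, and sum over $j$. The omitted indices concern only times within $2T_0$ of $0$ or $T$. Taking first $T_0$ large and then $\delta_2$ small, we obtain
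\[
\int_0^T\|r\|^2_{L^2(I_{A_0})}dt\le2\eta\int_0^T\|R\|_{A_1}^2dt+C\Theta^2 .
\]
Since $2\eta C_0=\frac12$, this and \eqref{virialest} with $A=A_1$ show that the left hand side is at most $C\Theta^2$. Now \eqref{virialest} with arbitrary $A$ proves the proposition. \qed

\section{Dynamics Near the Critical Velocity}\label{s6}
In this section we assume (fB) and (VB). The subscript $c$ refers to the flow $\Psi_c:=\Psi_{v_c}$, and $\mu=v-v_c$.

\subsection{Choice of the Frame}
Normalize the function $\xi$ of Proposition \ref{branch} by $2\int Ga_c\xi=1$. For small $(z,\mu)$ we solve for $(a,\gamma)$ the system
\begin{equation}\label{constrained}
-a''+(V-\gamma G)a+N_v(a)=0,\qquad\int G(a^2-\rho_c)=z .
\end{equation}
Its linearization at $(a_c,0)$ is $(b,\gamma)\mapsto(L_cb-\gamma Ga_c,\ 2\int Ga_cb)$. This is an isomorphism from $H^1\times\R$ to $H^{-1}\times\R$, since $\int Ga_c\xi\neq0$. So $a$ and $\gamma$ are smooth functions of $(z,\mu)$. Differentiating \eqref{constrained} at the origin and pairing with $\xi$, we find $\gamma_z=0$, $a_z=\xi$, and
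\[
\gamma_\mu=v_c\int(a_c^{-3}-a_c)\xi>0,\qquad\gamma_{zz}=2\int N_{v_c}''(a_c)\xi^3>0 .
\]
Therefore
\begin{equation}\label{gamma}
\gamma\asymp\mu+z^2\qquad\text{for small }z\text{ and small }\mu\ge0 .
\end{equation}
Lemma \ref{tails}, applied to the derivatives of \eqref{constrained}, shows that $a_z$, $a_\mu$ and their $x$-derivatives are $O(h)$, and that $|a_z|\le Ce^{-\alpha|x|}$.

Suppose that
\begin{equation}\label{near}
\dist(\psi(t),\Psi_c)\le\delta,\qquad|\mu(t)|\le\delta\qquad(0\le t\le T).
\end{equation}
We take as frame the solution of \eqref{constrained} with $z(t)=\int G(n-\rho_c)$. Then $|z|+\|R\|\le C\delta$ and
\begin{equation}\label{orth}
\int G\rho r=0 .
\end{equation}
The operator $L_c$ is coercive on the orthogonal complement of $Ga_c$. Hence \eqref{quad} and \eqref{orth} give $\cE\asymp\|R\|^2$ for small $\delta$. Enlarge $A_0$ so that $G$ is supported in $I_{A_0}$. The continuity equation yields
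\begin{equation}\label{zdot}
\dot z=\int G'(2\rho s^2w-vr)=\ell(R)+O(\delta\|R\|_{A_0}),\qquad
\ell(R):=\int G'(2\rho_cw-v_cr).
\end{equation}

\subsection{Estimates of the Parameters $z$ and $\gamma$}
\begin{proposition}\label{folddecay}
Assume \eqref{near} with $\delta$ small. Let $\Omega$ be the supremum of $\|R\|^2+\gamma^2$ over the times in $[0,T]$ within distance $1$ of $0$ or $T$. Then, with $C$ independent of $T$,
\[
\int_0^T(\gamma^2+\dot z^2)\,dt\le C\Big(\Omega+\int_0^T\dot v^2dt\Big).
\]
\end{proposition}
\begin{proof}
Let $R_c=(2\xi/a_c,\ v_c\xi/a_c^3)$. This is the value of $(\rho_z/\rho,u_z)$ at the origin, and $\cL_cR_c=0$. For $\lambda\in\R$ and $\gamma\in\mathbb C$ put
\[
\mathcal F_\lambda(R,\gamma)=(i\lambda-\cL_c)R+\ell(R)R_c+\gamma(0,G').
\]
We claim that for every $\eta>0$ there are $A\ge A_0$ and $C$, independent of $\lambda$, such that
\begin{equation}\label{observe2}
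\begin{split}
\|r\|^2_{L^2(I_{A_0})}+|\ell(R)|^2+|\gamma|^2\le{}&\eta\|R\|_A^2+C\|\mathcal F_\lambda(R,\gamma)\|^2_{H^{-2}(I_A)}\\
&+C|\lambda\gamma|^2+C\Big|\int G\rho_cr\Big|^2 .
\end{split}
\end{equation}
If not, normalize the left hand side to $1$ and pass to a weak limit as in Lemma \ref{observe}. The left hand side is continuous under this limit. We obtain $\lambda\in\R$ and a nonzero pair $(R,\gamma)$, with $R\in H^1\times L^2$, such that
\[
\mathcal F_\lambda(R,\gamma)=0,\qquad\lambda\gamma=0,\qquad\int G\rho_cr=0 .
\]

Suppose $\lambda\ne0$. Then $\gamma=0$, and $R+\ell(R)R_c/(i\lambda)$ lies in the kernel of $i\lambda-\cL_c$. It vanishes by Theorem \ref{noeigen}. The last constraint then gives $\ell(R)=0$, so $R=0$.

Suppose $\lambda=0$. The first component reads $(2\rho_cw-v_cr)_x=-2\ell(R)a_c\xi$. Since $a_c\xi$ is positive and integrable and $2\rho_cw-v_cr\in L^2$, we get $\ell(R)=0$ and $2\rho_cw=v_cr$. By \eqref{B}, the second component now gives $L_c(a_cr)=-2\gamma Ga_c$. Pairing with $\xi$ yields $\gamma=0$. So $a_cr$ is a multiple of $\xi$, and the constraint forces $R=0$. Both cases are contradictory, and \eqref{observe2} follows.

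We return to the solution. For $T\le3$ the proposition follows from $|\dot z|\le C\|R\|$ when $T\le2$, and the argument below applies for all $T>2$. Equations \eqref{Req}, \eqref{Nest}, \eqref{orth} and \eqref{zdot}, together with $\gamma_z=O(\delta)$, give
\[
\big\|R_t-\cL_cR+\ell(R)R_c+\gamma(0,G')\big\|_{H^{-2}(I_A)}+|\dot\gamma|+\Big|\int G\rho_cr\Big|
\le C_A\big(\delta\|R\|_A+|\dot v|\big).
\]
Multiply $(R,\gamma)$ by a cutoff function which is supported in $(0,T)$, equals $1$ on $[1,T-1]$, and has derivative at most $2$ in absolute value. By \eqref{observe2}, Plancherel's theorem and \eqref{zdot},
\[
\int_0^T\big(\|r\|^2_{L^2(I_{A_0})}+\dot z^2+\gamma^2\big)\le(2\eta+C_\eta\delta^2)\int_0^T\|R\|_A^2+C_\eta\Big(\Omega+\int_0^T\dot v^2\Big).
\]
Proposition \ref{virial} applies with $\beta=C|\dot v|$ and $\beta_0=C|\dot z|$. It bounds $\int_0^T\|R\|_A^2$ by a multiple of the left hand side, with a constant independent of $A$, plus $CA(\Omega+\int\dot v^2)$. We conclude by taking first $\eta$ and then $\delta$ small.
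\end{proof}

\subsection{Proof of Theorem \ref{breakdown}}
(A) By \eqref{gamma} and Proposition \ref{folddecay}, $\mu^2t\le C$ for every $t<T$. This is the first assertion.

Now let $\dist(\psi(0),\Psi_c)\le\mu^{3/4}$ and put $X(t)=\mu^{1/2}+|z(t)|$. Then $\gamma\asymp X^2$, $X(0)\le2\mu^{1/2}$ and $\cE(0)\le C\mu^{3/2}$. By \eqref{constrained}, the $z$-derivative of $H_p(\Psi)$ equals $\gamma$. Conservation of energy, \eqref{split} and \eqref{orth} give
\[
\cE(t)=\cE(0)-\int_{z(0)}^{z(t)}\gamma\,dz,\qquad\text{hence}\qquad\|R(t)\|^2\le CX(t)^3 .
\]
It follows that $\dist(\psi,\Psi_c)\le CX$, so $X(T)\ge c\delta$. It also follows that $|\dot z|\le CX$, so $X$ changes by a bounded factor on intervals of unit length. Proposition \ref{folddecay} on $[0,t]$ now gives
\begin{equation}\label{key}
\int_0^t(X^4+\dot z^2)\le CX(t)^3\qquad(0\le t\le T).
\end{equation}

The function $Y(t)=\int_0^tX^4$ thus satisfies $Y\le C\dot Y^{3/4}$, that is, $\frac d{dt}Y^{-1/3}\le-c$. If $T>\mu^{-1/2}$, then $Y(\mu^{-1/2})\ge\mu^{3/2}$. Hence $T\le C\mu^{-1/2}$.

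For the lower bound let $t_1<T$ be the first time at which $X=3\mu^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{key},
\[
\mu\le t_1\int_0^{t_1}\dot z^2\le Ct_1\mu^{3/2}.
\]
So $T\ge c\mu^{-1/2}$.

(B) Let $v_1<v_c$. Theorem \ref{stability}, applied with the speed $\min(\epsilon t,v_1)$, shows that the distance is $O(\epsilon^{1/2})$ up to time $v_1/\epsilon$. Hence $\liminf v_\epsilon\ge v_c$. If $v_\epsilon>v_c$, put $\mu_1=\min(v_\epsilon-v_c,\delta)$. Proposition \ref{folddecay} and \eqref{gamma}, on the time interval where $0\le\mu\le\mu_1$, give $\mu_1^3/\epsilon\le C$. Hence $v_\epsilon\le v_c+C\epsilon^{1/3}$ for small $\epsilon$. \qed

\section{The Unstable Flow}\label{s7}
We assume (fB) and (VB), fix $0<v<v_c$, and write $N=N_v$. The symbols $\rho$ and $L$ refer to $\Psi_v$. With $W(a)=2\int_1^aN$, define
\[
\mathcal J_0(a)=\int\big[a'^2+W(a)\big],\qquad\mathcal J(a)=\mathcal J_0(a)+\int a^2dV .
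\]
Completing the square in the energy, we have
\begin{equation}\label{HJ}
H=\mathcal J(\sqrt n)+\int n\Big(U-\frac v2\Big(1-\frac1n\Big)\Big)^2 .
\end{equation}

\subsection{Comparison with the Dark Soliton}
The convex function $N$ has exactly one zero in $(0,1)$ and is positive on $(1,\infty)$, and $W(0^+)=-\infty$. So $\sigma''=N(\sigma)$ has, up to translation, exactly one nonconstant positive solution $\sigma\in1+H^1$, and $\sigma<1$. Let $S_0=\mathcal J_0(\sigma)$ and $\sigma_\tau=1-\tau(1-\sigma)$.

Since $N(1-y)/y$ increases strictly, $\mathcal J_0(\sigma_\tau)$ increases for $0<\tau<1$ and decreases for $\tau>1$. It tends to $-\infty$ as $\min\sigma_\tau\to0$, because $W(a)\sim-v^2/4a^2$. Fix $\tau_1>1$ with $\min\sigma_{\tau_1}>0$ and $\mathcal J_0(\sigma_{\tau_1})<0$.

Equation \eqref{steady} and Taylor's formula give
\[
\mathcal J(a_v\sigma_\tau)-\mathcal J(a_v)=\int\Big[\rho\,\sigma_\tau'^2+\int_1^{\sigma_\tau^2}(\sigma_\tau^2-y)\Big(\rho^2f'(\rho y)-\frac{v^2}{2\rho y^3}\Big)dy\Big]dx .
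\]
The convexity in (fB) means that $n^{3/2}f'(n)$ is nondecreasing. So the integrand increases strictly with $\rho$. For $\rho\equiv1$ the right hand side is $\mathcal J_0(\sigma_\tau)$. Since $\rho\le1$ and $\rho\not\equiv1$,
\begin{equation}\label{level}
\mathcal J(a_v\sigma_\tau)-\mathcal J(a_v)<\mathcal J_0(\sigma_\tau)\le S_0\qquad(0<\tau\le\tau_1).
\end{equation}

\subsection{Construction of the Second Flow}
Take $\eta<\min(a_v\sigma_{\tau_1})$ as in Lemma \ref{lower}. Let $\tilde N$ equal $N$ on $[\eta,\infty)$ and its second order Taylor polynomial at $\eta$ on $(-\infty,\eta]$. Then $\tilde N''\asymp1$ on $(-\infty,1]$. Put
\[
g(x,b)=\tilde N(a_v-b)-N(a_v)+N'(a_v)b\quad(b\ge0),\qquad g(x,b)=0\quad(b<0),
\]
and $\mathcal G=\int_0^bg$. The three functions $gb$, $gb-2\mathcal G$ and $g_bb^2-gb$ are all comparable to $b_+^3$. The functional
\[
\mathcal I(b)=\langle Lb,b\rangle-2\int\mathcal G(x,b)
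\]
is $C^2$ on $H^1$. By the convexity of $N$,
\begin{equation}\label{IJ}
\mathcal J(a_v-b)-\mathcal J(a_v)\ge\mathcal I(b)\quad\text{if }a_v-b\ge\eta,
\end{equation}
with equality if in addition $b\ge0$.

Let $\mathcal M=\{b\ne0:\langle\mathcal I'(b),b\rangle=0\}$ be the Nehari manifold. On $\mathcal M$,
\begin{equation}\label{nehari}
\mathcal I(b)=\int(gb-2\mathcal G)\asymp\int b_+^3\asymp\|b\|_{H^1}^2\asymp-\mathcal I''(b)(b,b).
\end{equation}
In particular $\sup b\ge c$ on $\mathcal M$. The ray $\{\tau a_v(1-\sigma):\tau>0\}$ meets $\mathcal M$ at some $\tau<\tau_1$, because $\mathcal I$ is positive on it for small $\tau$ and negative at $\tau_1$. So \eqref{level} gives $c_*:=\inf_{\mathcal M}\mathcal I<S_0$.

By Ekeland's principle and \eqref{nehari} there is a bounded sequence $b_j\in\mathcal M$ with $\mathcal I(b_j)\to c_*$ and $\mathcal I'(b_j)\to0$. A subsequence converges weakly to a critical point $b_*$.

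Suppose $b_*=0$. Choose $x_j$ with $b_j(x_j)\ge c$. Then $|x_j|\to\infty$, and a subsequence of $b_j(\cdot+x_j)$ converges weakly to a nonzero critical point $b_\infty\ge0$ of the functional with $V=0$ and $a_v=1$. By Lemma \ref{lower}, $1-b_\infty$ is a translate of $\sigma$. Fatou's lemma, applied to $\int(gb-2\mathcal G)$, gives $c_*\ge S_0$, a contradiction.

Hence $b_*\in\mathcal M$, and Fatou's lemma gives $\mathcal I(b_*)=c_*$. From $Lb_*=g\ge0$ we get $b_*\ge0$. By Lemma \ref{lower}, $\tilde a=a_v-b_*$ exceeds $\eta$. So $\tilde a$ solves \eqref{steady} and defines a steady flow $\tilde\Psi\ne\Psi_v$.

\subsection{Proof of Theorem \ref{criterion}}
Parts (A) and (C) follow from Proposition \ref{branch} and Theorem \ref{stability}. It remains to show that $\tilde\Psi$ is unstable.

We use the coordinates $Z=(n,U)$, in which $\tilde\Psi$ is a point $\tilde Z$. Near $\tilde Z$ the set $\Sigma=\{Z:a_v-\sqrt n\in\mathcal M\}$ is a $C^1$ hypersurface. By \eqref{HJ} and \eqref{IJ}, $H\ge H(\tilde Z)$ on $\Sigma$. Consider the curve $Z_\tau$ given by $\sqrt n=a_v-\tau b_*$ and $U=\frac v2(1-1/n)$, for $\tau$ near $1$. Along it $H=\mathcal J(a_v)+\mathcal I(\tau b_*)$. By \eqref{nehari}, its tangent $y$ at $\tau=1$ is transversal to $\Sigma$ and satisfies $H''(\tilde Z)(y,y)<0$. Both properties are open, so we may replace $y$ by a pair $(y_1,y_2)$ of functions in $C_c^\infty$.

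There are then $\delta,\tau_0>0$ such that, for each $Z$ within distance $\delta$ of $\tilde Z$, the segment $\{Z+\tau y:|\tau|\le\tau_0\}$ meets $\Sigma$ and $H$ is concave on it. Consequently
\begin{equation}\label{GSS}
H(\tilde Z)-H(Z)\le\tau_0\,|\langle H'(Z),y\rangle| .
\end{equation}
Take the datum $Z_\tau$ with $\tau\ne1$ close to $1$, so that $H(Z_\tau)<H(\tilde Z)$. Suppose that the solution never reaches distance $\delta$ from $\tilde Z$. Then it is global. By \eqref{GSS} and conservation of energy, $\langle H'(Z(t)),y\rangle$ has a fixed sign and absolute value at least some $\epsilon_1>0$.

Let $Y_j(x)=\int_{-\infty}^xy_j$, and let $\zeta\in C_c^\infty$ equal $1$ near $0$. By \eqref{ham}, for large $A$,
\[
\frac d{dt}\int\zeta(x/A)\big[Y_2(n-1)+Y_1U\big]dx=\langle H'(Z),y\rangle+O(A^{-1/2}),
\]
since $H'(Z)$ is bounded in $H^{-1}\times L^2$. Fix $A$ so that the error is below $\epsilon_1/2$. The integral on the left then grows linearly in absolute value. But it is bounded, because $Z(t)$ is. This contradiction proves (B). \qed

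\appendix
\section{Proof of Proposition \ref{branch}}\label{appA}
We begin with a lower bound which does not involve $V$.

\begin{lemma}\label{lower}
Let $0<v_0\le v\le\sqrt2$. For every $\eta>0$ which is small in terms of $v_0$ and $f$ the following holds. If $a\in1+H^1$, $a\le1$, and $a''\ge N_v(a)$ on the set $\{a>\eta\}$, then $a>\eta$ and $|a'|\le C$ on $\R$.
\end{lemma}
\begin{proof}
We have $N_v\ge-C$ on $(0,1]$. Suppose that $x_0$ is the first point where $a=\eta$. On $(-\infty,x_0)$ we have $a''\ge-C$ and $0<a\le1$. Taylor's formula toward the left then gives $a'\ge-C_2$ there, with $C_2=\sqrt{2C}$. So $\eta\le a\le2\eta$ on $[x_0-\eta/C_2,x_0]$, where consequently $a''\ge c\eta^{-3}$. Hence $a'(x_0^-)\ge-C_2+c\eta^{-2}/C_2>0$, which contradicts the choice of $x_0$. The bound on $a'$ now holds everywhere, and in both directions.
\end{proof}

\emph{Comparison.} Testing \eqref{steady} with $(a-1)_+$ shows that every steady flow has $a\le1$. Also $a\not\equiv1$, since $V\ne0$. Let $a$ and $\tilde a$ be flows with speeds $0\le v\le\tilde v$, and let $L$ belong to $a$. Then
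\begin{equation}\label{compare}
L(\tilde a-a)=-\big[N_{\tilde v}(\tilde a)-N_v(\tilde a)\big]-\big[N_v(\tilde a)-N_v(a)-N_v'(a)(\tilde a-a)\big],
\end{equation}
and both brackets are nonnegative. If $a$ is coercive, testing with $(\tilde a-a)_+$ gives $\tilde a\le a$. So a coercive flow is unique for its speed, and such flows decrease as $v$ increases.

\emph{Start of the branch.} For $v=0$ minimize $\int[a'^2+F(a^2)]+\int a^2dV$ over $1+H^1$. We may restrict to $0\le a\le1$, where $F(a^2)\ge c(1-a)^2$, so a minimizer exists. It solves \eqref{steady}. It is positive, since a zero would be a double zero of a solution of a linear equation. It is coercive by \eqref{M}.

Let $[0,v_c)$, $v_c\le\sqrt2$, be the largest interval on which coercive flows $a_v$ exist. By the implicit function theorem $v_c>0$ and $a_v$ is continuous in $v$.

\emph{End of the branch.} Let $a=a_v$ and $b=1-a$. Testing \eqref{steady} with $b$ gives
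\begin{equation}\label{testb}
\int b'^2=\int ab\,dV+\int N_v(a)b .
\end{equation}
Since $N_v''\ge3v^2$ on $(0,1]$, we have $N_v(a)+N_v'(a)b\le-\frac32v^2b^2$. Inserting \eqref{testb} into $\langle Lb,b\rangle\ge0$, we get
\[
\tfrac32v^2\int b^3\le\int b\,dV\le V(\R).
\]
By this bound and Lemma \ref{lower}, as $v\uparrow v_c$ the functions $a_v$ decrease to a Lipschitz solution $a_c\ge\eta$ of \eqref{steady} with $1-a_c\in L^3$. In particular $a_c\to1$ at infinity.

If $v_c=\sqrt2$, then $N_{v_c}\ge0$. So $a_c$ is convex and bounded, hence equal to $1$, which is impossible. Thus $v_c<\sqrt2$. Now \eqref{testb} gives
\[
\int\big[b'^2+(2-v^2)b^2\big]\le V(\R)+C\int b^3\le C
\]
for $v$ near $v_c$. So $a_v-a_c\to0$ in $L^2$ by monotonicity, and then in $H^1$ by the equation.

In the limit $L_c\ge0$. This operator is not coercive, since otherwise the branch would continue. Its essential spectrum is $[2-v_c^2,\infty)$. Hence $0$ is its lowest eigenvalue, which is simple and has a positive eigenfunction $\xi$. This proves (A) and (B).

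For (C), take $a=a_c$ in \eqref{compare} and pair with $\xi$. Both brackets must vanish, so $\tilde v=v_c$ and $\tilde a=a_c$. \qed

\section{Proof of Proposition \ref{cauchy}}\label{appB}
Write $\psi=\psi_0+y$ and $\mathcal D(t)=-\partial_x^2+iv\partial_x+\kappa V$. Then
\[
iy_t=\mathcal Dy+S+g(y),\qquad S=\mathcal D\psi_0,\quad g(y)=f(|\psi|^2)\psi .
\]
It suffices to work on a compact interval where $p$ is $C^1$. There $\mathcal D(t)$ is a $C^1$ family of Hermitian forms on $H^1$, and $\mathcal D(t)+C$ is coercive. Such a family generates a strongly continuous propagator on $H^1$ \cite{Ki}. The source $S$ is $C^1$ with values in $H^{-1}$. Replacing $y$ by $y+(\mathcal D+C)^{-1}S$ turns it into a continuous source with values in $H^1$.

The map $g$ is locally Lipschitz on $H^1$, and $\|g(y)\|_{H^1}\le C(\|y\|_\infty)(1+\|y\|_{H^1})$. Existence, uniqueness and the continuation criterion follow from the contraction principle and Gronwall's inequality.

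Mollification in time and Friedrichs' lemma justify the identity
\[
\frac d{dt}\Big[\langle\mathcal Dy,y\rangle+2\re\langle S,y\rangle+\int F(|\psi|^2)\Big]
=\langle\dot{\mathcal D}y,y\rangle+2\re\langle\dot S,y\rangle .
\]
As long as $\psi$ has no zeros, the continuous branch of $\arg(\psi/\psi_0)$ which vanishes at $t=0$ tends to $0$ as $x\to\pm\infty$. Therefore
\[
\int(n-1)U-\int(n_0-1)U_0=\im\int\bar y\,(y_x+2\psi_0').
\]
So the bracket above equals $H_p(\psi)-H_p(\psi_0)$ plus a constant, and the identity is \eqref{energylaw}. \qed

\begin{thebibliography}{99}
\bibitem{ALM} D. Arcoya, S. L\'opez-Mart\'inez and M. Mart\'inez-Teruel, Critical velocities for the 1D Gross--Pitaevskii equation with a traveling measure potential, arXiv:2612.21901.
\bibitem{BS} S. Bachmann and S. Schraven, Nonlinear adiabatic theorem for the Gross--Pitaevskii equation, arXiv:2611.02231.
\bibitem{BGS} F. B\'ethuel, P. Gravejat and D. Smets, Asymptotic stability in the energy space for dark solitons of the Gross--Pitaevskii equation, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
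\bibitem{BSS} J. Bona, P. Souganidis and W. Strauss, Stability and instability of solitary waves of Korteweg--de Vries type, Proc. Roy. Soc. London A 411 (1987).
\bibitem{BP} V. Buslaev and G. Perelman, Scattering for the nonlinear Schr\"odinger equation: states close to a soliton, St. Petersburg Math. J. 4 (1993).
\bibitem{CL} E. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.
\bibitem{CGP} C. Collot, P. Germain and E. Pacherie, Absence of embedded spectrum for nonlinear Schr\"odinger equations linearized around one dimensional ground states, arXiv:2503.02957.
\bibitem{CR} M. Crandall and P. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975).
\bibitem{CM} S. Cuccagna and M. Maeda, The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$, J. Funct. Anal. 288 (2025).
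\bibitem{Doi} S. Doi, On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions, J. Math. Kyoto Univ. 34 (1994).
\bibitem{EA} P. Engels and C. Atherton, Stationary and nonstationary fluid flow of a Bose--Einstein condensate through a penetrable barrier, Phys. Rev. Lett. 99 (2007).
\bibitem{GG} Z. Gang and P. Grech, An adiabatic theorem for the Gross--Pitaevskii equation, arXiv:1508.02351.
\bibitem{GS} Z. Gang and I. M. Sigal, Asymptotic stability of nonlinear Schr\"odinger equations with potential, Rev. Math. Phys. 17 (2005).
\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, J. Funct. Anal. 74 (1987).
\bibitem{Ha} V. Hakim, Nonlinear Schr\"odinger flow past an obstacle in one dimension, Phys. Rev. E 55 (1997).
\bibitem{HM} J. Holmer and N. Malik, Direct virial estimates and asymptotic stability of gray solitons, arXiv:2611.40174.
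\bibitem{ILR} I. Ianni, S. Le Coz and J. Royer, On the Cauchy problem and the black solitons of a singularly perturbed Gross--Pitaevskii equation, SIAM J. Math. Anal. 49 (2017).
\bibitem{Kim} T. Kim, Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations, arXiv:2610.26111.
\bibitem{Ki} J. Kisy\'nski, Sur les op\'erateurs de Green des probl\`emes de Cauchy abstraits, Studia Math. 23 (1964).
\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes, J. Eur. Math. Soc. 24 (2022).
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{Ma} M. Mari\c s, Stationary solutions to a nonlinear Schr\"odinger equation with potential in one dimension, Proc. Roy. Soc. Edinburgh A 133 (2003).
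\bibitem{PB} C.-T. Pham and M. Brachet, Dynamical scaling laws in two types of extended Hamiltonian systems at dissipation onset, Physica D 163 (2002).
\end{thebibliography}
\end{document}
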